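\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,mathrsfs,enumitem,booktabs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\kk}{\Bbbk}
\newcommand{\OO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\RR}{\mathscr R}
\newcommand{\YY}{\mathscr Y}
\newcommand{\HH}{\mathsf H}
\newcommand{\TT}{\mathsf T}
\newcommand{\mm}{\boldsymbol m}
\newcommand{\bbeta}{\boldsymbol\beta}
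\newcommand{\eps}{\varepsilon}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\RHom}{R\mathcal H\!om}
\newcommand{\br}[1]{\langle #1\rangle}
\DeclareMathOperator{\Quot}{Quot}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Res}{Res}
\title[A loop equation for surface Quot schemes]{Rationality of descendent
series for Quot schemes on surfaces via a loop equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
Consider the Quot schemes of rank-zero quotients of $\OO_S^{\oplus N}$ on a
smooth projective complex surface $S$. Anderson recently proved the conjecture
of Johnson, Oprea and Pandharipande that their descendent series are rational.
We give a shorter proof, valid for all $S$, all $N$ and all curve classes.
After torus localization, the only geometry used is the pair of projections of
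the nested Hilbert scheme $S^{[m,m+1]}$. Comparing them gives a loop equation
of Nekrasov's type, which we solve by induction on the cohomological degree.
The proof also confines the poles to an explicit finite set depending only
on $N$.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

\subsection{The rationality problem}
Fix a smooth connected projective complex surface $S$, an integer $N\geq1$ and
an effective class $\beta\in H^2(S,\Z)$, possibly zero. Write $\Quot_n$ for the
scheme of quotients $\OO_S^{\oplus N}\twoheadrightarrow Q$ with $\rk Q=0$,
$c_1(Q)=\beta$ and $\chi(Q)=n$. Let $\mathcal K$ and $\cQ$ be the universal
kernel and quotient, and let $\pi$ be the projection along $S$. Then
$T^{\vir}=R\pi_*\RHom(\mathcal K,\cQ)$ is the tangent complex of a perfect
obstruction theory of virtual dimension $Nn+\beta^2$ \cite{OP}. For
$\alpha\in K^0(S)$ put $\alpha^{[n]}=R\pi_*(\cQ\otimes\alpha)$. Classes
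$\alpha_1,\ldots,\alpha_\ell\in K^0(S)$ and integers $d_1,\ldots,d_\ell\geq0$
determine the \emph{descendent series}
\begin{equation}\label{eq:series}
 Z(q)=\sum_{n\in\Z}q^n\int_{[\Quot_n]^{\vir}}
 \ch_{d_1}(\alpha_1^{[n]})\cdots\ch_{d_\ell}(\alpha_\ell^{[n]})\,c(T^{\vir}).
\end{equation}
Its rationality was conjectured in \cite{OP} for $\ell=0$ and in
\cite[Conjecture~2]{JOP} for all $\ell$, with a focus on simply connected
surfaces. Table~\ref{tab:known} lists the earlier results. As far as we know,
Anderson's is the only earlier proof of the full statement.

\begin{table}[ht]
\centering
\begin{tabular}{@{}ll@{}}
\toprule
hypothesis & reference\\
\midrule
$\beta=0$ & \cite{OP} for $\ell=0$; \cite[Theorem~2]{JOP}\\
$N=1$ and $S$ simply connected & \cite[Theorem~3]{JOP}\\
$p_g(S)>0$ & \cite[Theorem~7]{Lim} for $\ell=0$; \cite{AJLOP}\\
none & \cite[Theorem~1.2]{And}\\
\bottomrule
\end{tabular}
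\medskip
\caption{Earlier proofs of rationality.}\label{tab:known}
\end{table}

\begin{theorem}\label{thm:main}
For all $S$, $N$, $\beta$ and all insertions, $Z(q)$ is the Laurent expansion
at $q=0$ of a function in $\Q(q)$. Its poles in $\C$ belong to the finite set
\[
 \Sigma_N=\{0,\,1,\,2^{-N}\}\cup
 \{q:\ x^N=q(x+1)^N\text{ has two roots that differ by }1\}.
\]
\end{theorem}

The first assertion is Anderson's theorem, and our purpose is to prove it more
simply. The second is a by-product. For $N=1$ and simply connected $S$ it was
observed in \cite{JOP}.

\subsection{The difficulty}
Torus localization leads to integrals over $\prod_iS^{[m_i]}\times B$, where
$B$ parametrizes divisors on $S$. If $p_g(S)>0$ one may take $B$ to be a point
\cite{Lim}, but in general one must control a series $\YY$ with coefficients in
the cohomology of $B$.

Anderson does this by extending the method of \cite{JOP}. He proves a
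universality theorem over $B$ and uses two interpolations to reduce to very
positive line bundles. He then cuts the integrals down to Hilbert schemes of
families of integral curves, and passes through compactified Jacobians and a
resolution of singularities to projective bundles over a fixed base. The
resulting residues are summed over arithmetic progressions.

We replace all of these steps by one identity, which records what happens to
the integrand when a point is added to one of the subschemes. It holds for
arbitrary line bundles and arbitrary $B$, so no reduction to a special geometry
is needed.

\subsection{How the recursion works in the simplest case}
Take $N=1$ with torus weight zero. A normalized Chern polynomial of the
universal kernel has the form $1+\eta(x)$, where $\eta(x)=-\mu/x+O(x^{-2})$ and
$\mu\in H^2(S\times B)$. Let $f(x)$ be the component in $H^2(S\times B)$ of the
normalized generating series with $\eta(x)$ inserted. Our identity says that
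$(x-q(x+1))f(x)$ contains no negative power of $x$. This product is then
independent of $x$, and so
\[
 f(x)=\frac{-\mu}{x-b},\qquad b=\frac q{1-q}.
\]
In higher degrees, and with more insertions, one meets the same equation with a
right-hand side that is already known. Each step is thus a division by $x-b$.
For general $N$, the roots of a polynomial of degree $N$ take the place of $b$.

\subsection{Strategy of the proof and sources}
There are four steps.

\medskip\noindent
\textbf{Step 1: specialization and localization
(Sections~\ref{sec:roots} and~\ref{sec:localization}).}
It suffices to show that an equivariant version of $Z$ lies in an explicit ring
$\RR[q^{-1}]$ of algebraic functions. This reduction is Anderson's
\cite[Sections~3--5]{And} and builds on \cite{OP,Lim}. We give short proofs of
what we need.

\medskip\noindent
\textbf{Step 2: the loop equation (Section~\ref{sec:loop}).}
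We integrate one class over $S^{[m,m+1]}$ in two ways, using the descriptions
of its two projections in \cite{EGL,Neg,MN}. The result is an analogue, for a
projective surface, of Nekrasov's Dyson--Schwinger equations on $\C^2$
\cite{Nek}; see also \cite{AKL}. Our series $Y_j(x)$ are modelled on his
$Y$-observables.

\medskip\noindent
\textbf{Step 3: solving it (Section~\ref{sec:solving}).}
An induction shows that every series with insertions, divided by $\YY$, has
coefficients in $\RR$. Solving Nekrasov's equations order by order is an idea
from the theory of discrete $\beta$-ensembles \cite{BGG,BoGG}. Here the
cohomological degree serves as the order of the expansion, so the expansion
terminates.

\medskip\noindent
\textbf{Step 4: the series $\YY$ itself (Section~\ref{sec:main}).}
Its component of degree zero comes from one residue computation. The other
components follow by homogeneity, in the way free energies are recovered from
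correlators in matrix models \cite{EO}.

\subsection{Notation}
For a smooth projective variety $X$ let $\HH(X)=H^{\mathrm{even}}(X,\Q)$, graded
by complex degree. Pullbacks are usually suppressed. We write $\omega$ for the
canonical bundle of $S$ and put $\kappa=c_1(\omega)$. For $E\in K^0(X)$ set
\[
 e_x(E)=\sum_{k\geq0}c_k(E)\,x^{\rk E-k}.
\]
This is an invertible Laurent polynomial in $x$, multiplicative in $E$. For a
line bundle $L$,
\begin{equation}\label{eq:e-rules}
 e_x(E\otimes L)=e_{x+c_1(L)}(E),\qquad e_x(E^\vee)=(-1)^{\rk E}e_{-x}(E).
\end{equation}
Duals are taken in $K$-theory. A shift of $x$ by a nilpotent class is always
defined by Taylor's formula.

\subsection{AI declaration}
This paper was written by the AI model Claude (Anthropic). No computer
calculation was used.

\section{Roots, residues, and specialization}\label{sec:roots}

\subsection{The roots}
Choose distinct integers $w_1,\ldots,w_N$ and put
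\[
 \kk=\Q(z),\qquad a_i=w_iz,\qquad P(x)=\prod_{i=1}^N(x-a_i),\qquad
 \Phi(x)=P(x)-qP(x+1).
\]
By Hensel's lemma, $\Phi(x)=(1-q)\prod_j(x-b_j)$ with $b_j\in a_j+q\kk[[q]]$.

\begin{definition}[The root ring]\label{def:ring}
Let $\RR\subset\kk[[q]]$ be the $\kk$-algebra generated by $q$, the $b_j$, and
the inverses of
\[
 1-q,\qquad b_j-a_i+\eps,\qquad b_j-b_i+\eps
 \qquad\bigl(\eps\in\{0,\pm1\},\ (i,\eps)\neq(j,0)\bigr).
\]
These inverses exist because the constant terms are nonzero.
\end{definition}

\subsection{Residues}\label{subsec:residues}
Fix $j$, and put $u=x-a_j$ and $\xi=x-b_j$. A series $f\in\kk((u))[[q]]$ is
\emph{regular} if it contains no negative power of $u$. We write $[f]_-$ for
the sum of its terms with negative powers of $u$, and $\Res f$ for the
coefficient of $u^{-1}$.

Since $q$ divides $b_j-a_j$, the substitution $u=\xi+(b_j-a_j)$ identifies
$\kk((u))[[q]]$ with $\kk((\xi))[[q]]$. It turns $u^k$ into a polynomial in
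$\xi$ if $k\geq0$, and into $\xi^k$ plus lower powers if $k<0$. Hence
regularity, $[f]_-$ and $\Res f$ may equally be read off in the variable $\xi$.
The same holds with any $\kk$-algebra in place of $\kk$. Note that
$x-a_i+\eps$ and $x-b_i+\eps$ are units of the subring $\RR[[\xi]]$ for
$(i,\eps)$ as in Definition~\ref{def:ring}.

\subsection{Specialization}
The following is a variant of \cite[Theorem~3.5]{And}.

\begin{lemma}[Setting $z=0$]\label{lem:specialization}
Let $J=\sum_nJ_n(z)q^n\in\RR[q^{-1}]$, and suppose that no $J_n$ has a pole at
$z=0$. Then $f=\sum_nJ_n(0)q^n$ lies in $\Q(q)$, and its poles in $\C$ belong
to $\Sigma_N$.
\end{lemma}
\begin{proof}
Put $\mathbb K=\C(t)$ with $t^N=q$. At $z=0$ the polynomial $\Phi$ becomes
$x^N-q(x+1)^N$, which has the $N$ simple roots
$\rho_\zeta=\zeta t/(1-\zeta t)\in\mathbb K$, $\zeta^N=1$. By Hensel's lemma,
$\Phi$ splits over $\mathbb K[[z]]$. Now $\operatorname{Frac}\RR$ is the
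splitting field of $\Phi$ over $\Q(q,z)$. So the minimal polynomial $\Pi(T)$ of
$J$ over $\Q(q,z)$ splits over $\mathbb K((z))$, and each of its roots is
$\sigma(J)$ for a $\Q(q,z)$-embedding
$\sigma:\operatorname{Frac}\RR\to\mathbb K((z))$.

Scale $\Pi$ so that it lies in $\Q[q,z][T]$ and is not divisible by $z$. By
Gauss's lemma, $\Pi=\prod_\nu(u_\nu T-v_\nu)$, where
$u_\nu,v_\nu\in\mathbb K[[z]]$ do not both vanish at $z=0$. Setting $z=0$ in
each $q$-coefficient of $\Pi(J)=0$ gives
$\prod_\nu(u_\nu(0)f-v_\nu(0))=0$ in $\C((t))$. Thus $f=v_\nu(0)/u_\nu(0)$ for
some $\nu$ with $u_\nu(0)\neq0$. In other words, $f$ is the coefficient of
$z^0$ in some $\sigma(J)$, and in particular $f\in\C(t)$. It is invariant under
$t\mapsto\zeta t$ and has rational Laurent coefficients, so $f\in\Q(q)$.

For the poles, let $D\subset\mathbb K$ be the local ring at a point $t_0\in\C$
with $t_0^N\notin\Sigma_N$. The elements $q$, $1-q$, $\rho_\zeta+\eps$ and
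$\rho_\zeta-\rho_{\zeta'}+\eps$, for $\zeta\neq\zeta'$ and $\eps\in\{0,\pm1\}$,
are units of $D$. So $\Phi$ already splits over $D[[z]]$, and
$\sigma(\RR[q^{-1}])\subset D((z))$. Hence $f\in D$.
\end{proof}

\section{Localization}\label{sec:localization}

\subsection{The Hilbert series}
Let $B$ be a smooth connected projective variety with line bundles
$L_1,\ldots,L_N$ on $S\times B$. Put $M_i=\omega\otimes L_i^{-1}$ and
$\mu_i=c_1(M_i)$. For $\mm\in\Z_{\geq0}^N$ let $|\mm|=\sum m_i$ and
$X_{\mm}=\prod_iS^{[m_i]}\times B$. With $I_i$ the $i$th universal ideal on
$S\times X_{\mm}$, define
\[
 K_i=I_i\otimes L_i^{-1},\qquad
 W_{ij}=R\pi_*\bigl(K_i^\vee(1-K_j)\bigr),\qquad
 M_i^{[m_i]}=\pi_*(M_i\otimes\OO/I_i).
\]
In $\HH(X_{\mm})\otimes\kk$ consider
\[
 \Psi_{\mm}=\frac{\prod_{i,j}e_{1+a_j-a_i}(W_{ij})}
                 {\prod_{i\neq j}e_{a_j-a_i}(W_{ij})},\qquad
 \Omega_{\mm}=\Psi_{\mm}\prod_ic_{m_i}\bigl((M_i^{[m_i]})^\vee\bigr).
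\]

\begin{definition}[Hilbert series and brackets]
Let $p_*$ denote integration over $\prod_iS^{[m_i]}$. Following
\cite[Definition~5.1]{And}, we call
\[
 \YY=\sum_{\mm}q^{|\mm|}\,p_*\Omega_{\mm}\ \in\ \HH(B)\otimes\kk[[q]]
\]
the \emph{Hilbert series}. It is invertible, because its constant term $\Psi_0$
is. For a family $F$ of classes
$F_{\mm}\in\HH(S^r\times X_{\mm})\otimes\kk[[q]]$, the \emph{bracket} of $F$ is
\[
 \br F=\YY^{-1}\sum_{\mm}q^{|\mm|}\,p_*(\Omega_{\mm}F_{\mm})
 \ \in\ \HH(S^r\times B)\otimes\kk[[q]].
\]
\end{definition}

The bracket is linear over $\HH(S^r\times B)\otimes\kk[[q]]$, and $\br1=1$. By
the K\"unneth formula it commutes with pullback and pushforward along maps
between powers of $S$. It does not preserve degrees. We apply it
coefficientwise to series in further variables.

The insertions of \eqref{eq:series} correspond to the family
\begin{equation}\label{eq:tau}
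 \tau=\prod_{\nu=1}^{\ell}\ \sum_{i=1}^N\sum_{k=0}^{d_\nu}
 \frac{a_i^{\,d_\nu-k}}{(d_\nu-k)!}\,
 \ch_k R\pi_*\bigl((1-K_i)\alpha_\nu\bigr).
\end{equation}

\subsection{Fixed loci}
Let $\TT=\C^*$ act on the summands of $\OO_S^{\oplus N}$ with weights $w_i$,
and let $z$ be the equivariant parameter. We quote the following from
\cite[Lemma~1, Propositions~1 and~2, Section~2.2.1]{Lim}, which relies on
\cite{GT} and applies to every $S$. The fixed locus of $\Quot_n$ is the
disjoint union of the schemes
\[
 \prod_iS^{[m_i]}\times\mathcal D_{\bbeta},\qquad
 \mathcal D_{\bbeta}=\prod_i\Hilb_{\beta_i}(S),\qquad
 n=|\mm|-n_{\bbeta},\qquad n_{\bbeta}=\sum_i\frac{\beta_i(\beta_i+\kappa)}2 .
\]
Here $\bbeta$ runs over the decompositions $\beta=\beta_1+\cdots+\beta_N$ into
effective or zero classes, and $\Hilb_{\beta_i}(S)$ is the Hilbert scheme of
divisors. If $L_i$ is the line bundle of the $i$th universal divisor, then
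$\mathcal K$ restricts to $\bigoplus K_i$, with $K_i$ of weight $w_i$. So
$T^{\vir}$ restricts to $\sum W_{ij}$, with $W_{ij}$ of weight $w_j-w_i$. The
virtual class of the fixed locus is
\[
 \prod_ic_{m_i}\bigl((M_i^{[m_i]})^\vee\bigr)\cap
 \Bigl(\Bigl[\prod_iS^{[m_i]}\Bigr]\times[\mathcal D_{\bbeta}]^{\vir}\Bigr),
\]
where $[\mathcal D_{\bbeta}]^{\vir}$ does not depend on $\mm$. There are
finitely many $\bbeta$, since curves of bounded degree form a bounded family.

As in \cite{DKO}, adding a fixed, sufficiently ample effective divisor $H$
embeds $\Hilb_{\beta_i}(S)$ in $\Hilb_{\beta_i+H}(S)$, which is a projective
bundle over $\Pic^{\beta_i+H}(S)$. Thus $\mathcal D_{\bbeta}$ lies in the
smooth connected projective variety $B=\prod_i\Hilb_{\beta_i+H}(S)$. The line
bundles of the universal divisors over $B$, twisted by $-H$, extend the $L_i$.
Let $\YY_{\bbeta}$ and $\br{\ }_{\bbeta}$ refer to these data.

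\begin{proposition}[Reduction to Hilbert series]\label{prop:localization}
Define $J_n(z)\in\kk$ by
\begin{equation}\label{eq:J}
 \sum_nJ_n(z)\,q^n=\sum_{\bbeta}q^{-n_{\bbeta}}
 \int_{[\mathcal D_{\bbeta}]^{\vir}}\YY_{\bbeta}\,\br\tau_{\bbeta}.
\end{equation}
Then no $J_n$ has a pole at $z=0$, and $Z(q)=\sum_nJ_n(0)q^n$.
\end{proposition}
\begin{proof}
Lift the integrand of \eqref{eq:series} equivariantly. As $\Quot_n$ is proper,
the integral of the term containing $c^{\TT}_k(T^{\vir})$ is a homogeneous
polynomial in $z$ of degree $k+\sum d_\nu-Nn-\beta^2$. The sum over $k$ is
therefore a power series in $z$, whose constant term is the coefficient of
$q^n$ in $Z$. Apply virtual localization \cite{GP} for each $k$. On a fixed
locus the insertions restrict to $\tau$, and the inverse Euler class of the
virtual normal bundle is the Laurent polynomial
$\prod_{i\neq j}e_{a_j-a_i}(W_{ij})^{-1}$ in $z$. The sum
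$\sum_kc_k^{\TT}(T^{\vir})$ converges there $z$-adically to
$\prod_{i,j}e_{1+a_j-a_i}(W_{ij})$. So the power series is the Laurent
expansion of $J_n$ at $z=0$.
\end{proof}

\section{The loop equation}\label{sec:loop}

From now on $B$ and the $L_i$ are arbitrary.

\subsection{The two projections}
The nested Hilbert scheme $S^{[m,m+1]}$ of pairs of ideals $I'\subset I$ is
smooth and irreducible of dimension $2m+2$. The support $s$ of $I/I'$ defines
maps
\[
 \sigma=(s,I):S^{[m,m+1]}\to S\times S^{[m]},\qquad
 \sigma'=(s,I'):S^{[m,m+1]}\to S\times S^{[m+1]}.
\]
The universal ideals satisfy $I/I'=\cL\otimes\OO_\Gamma$, where $\Gamma$ is the
graph of $s$ and $\cL$ is a line bundle on $S^{[m,m+1]}$.

For a map of vector bundles $E_1\to E_0$, let $\PP(E_1\to E_0)$ be the zero
scheme of $E_1\to\OO(1)$ in the bundle of rank-one quotients of $E_0$. The
universal ideals have locally free resolutions $0\to E_1\to E_0\to I\to0$ and
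$0\to E_1'\to E_0'\to I'\to0$. By \cite[Propositions~6.5 and~6.6]{MN} (see also
\cite[Section~2]{Neg} and, for $\sigma$, \cite[Section~1]{EGL}),
\begin{itemize}[leftmargin=1.6em]
\item $\sigma$ identifies $S^{[m,m+1]}$ with $\PP(E_1\to E_0)$, and
$\cL$ with $\OO(1)$;
\item $\sigma'$ identifies $S^{[m,m+1]}$ with
$\PP(E_0'^\vee\otimes\omega\to E_1'^\vee\otimes\omega)$, and $\cL$ with
$\OO(-1)$.
\end{itemize}

\begin{lemma}[Two pushforwards]\label{lem:pushforwards}
For every power series $g$, with residues taken at $x=0$,
\[
 \sigma_*\,g(c_1\cL)=\Res\frac{g(x)}{e_x(I^\vee)},\qquad
 \sigma'_*\,g(c_1\cL)=\Res\,g(x)\,e_{x+\kappa}(I'^\vee).
\]
\end{lemma}
\begin{proof}
Both zero schemes have the expected dimension $2m+2$. In that situation
$\PP(E_1\to E_0)$ has class $e_h(E_1^\vee)$, where $h=c_1(\OO(1))$. By the
projective bundle formula, $g(h)$ then pushes forward to
$\Res g(x)\,e_x(E_1^\vee-E_0^\vee)$. This is the first formula. For $\sigma'$
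it gives $\Res g(-x)\,e_x(I'\otimes\omega^{-1})$. Now replace $x$ by $-x$ and
use \eqref{eq:e-rules}.
\end{proof}

\subsection{Adding a point}
The class $A_j=K_j^\vee-\omega$ on $S\times X_{\mm}$ has rank zero and first
Chern class $-\mu_j$. Define
\begin{equation}\label{eq:fields}
 y_j(x)=1+\eta_j(x)=e_{x-a_j}(A_j),\qquad
 Y_j(x)=e_{x-a_j}(K_j^\vee)=(x+\kappa-a_j)\,y_j(x).
\end{equation}
For each $\mm$, the class $\eta_j(x)$ is a nilpotent polynomial in
$(x-a_j)^{-1}$.

Fix indices $j,j_1,\ldots,j_r$, where $r\geq0$, and let $s,s_1,\ldots,s_r$ be
the coordinates of $S\times S^r$. Classes are pulled back along $s$ unless
another coordinate is shown. Put
\begin{equation}\label{eq:F}
 F=\prod_{\nu=1}^r\eta_{j_\nu}(x_\nu)\big|_{s_\nu}.
\end{equation}
Let $\Delta_\nu=\{s=s_\nu\}$. Let $F^+(x)$ be obtained from $F$ by replacing
each factor with $j_\nu=j$ by
\begin{equation}\label{eq:contact}
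 \frac{y_j(x_\nu)}{e_{x_\nu-x}(\OO_{\Delta_\nu}^\vee)}-1
 =\eta_j(x_\nu)+\bigl(1+\eta_j(x_\nu)\bigr)
  \sum_{k\geq2}\frac{c_k(-\OO_{\Delta_\nu}^\vee)}{(x_\nu-x)^k},
\end{equation}
with $y_j$ and $\eta_j$ taken at $s_\nu$. Finally put
\begin{equation}\label{eq:V}
 V_j(x)=q\,\bigl(1+c_2(S)\bigr)\,
 \frac{P(x+\kappa+1)\,P(x+2\kappa-1)}{P(x+2\kappa)\,P(x+\kappa-1)}\cdot
 \frac{\prod_iy_i(x+1)\,y_i(x+\kappa-1)}{\prod_{i\neq j}y_i(x)\,y_i(x+\kappa)}.
\end{equation}
All functions of $x$ are expanded at $x=a_j$, as in
Section~\ref{subsec:residues}.

\begin{proposition}[Loop equation]\label{prop:loop}
The series
\begin{equation}\label{eq:loop}
 \Bigl\langle(x+2\kappa-a_j)\Bigl(y_j(x+\kappa)\,F
 +\frac{V_j(x)}{y_j(x)}\,F^+(x)\Bigr)\Bigr\rangle
\end{equation}
is regular.
\end{proposition}
\begin{proof}
Let $\mm'$ be $\mm$ with $m_j$ increased by one. We work on the variety
obtained from $S^r\times X_{\mm}$ by replacing $S^{[m_j]}$ with
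$S^{[m_j,m_j+1]}$. It maps by $\sigma$ to $S\times S^r\times X_{\mm}$ and by
$\sigma'$ to $S\times S^r\times X_{\mm'}$. Put
$\Lambda=\cL\otimes L_j^{-1}$ and $\lambda=a_j+c_1(\Lambda)$. After a
translation of $x$, Lemma~\ref{lem:pushforwards} reads
\begin{equation}\label{eq:push}
 \sigma_*\,g(\lambda)=\Res\frac{g(x)}{Y_j(x)},\qquad
 \sigma'_*\,g(\lambda)=\Res\,g(x)\,Y_j(x+\kappa).
\end{equation}
By the projection formula, $g$ may be any power series in $x-a_j$ with
coefficients pulled back from the target.

\emph{Comparing the integrands.} Passing from $\mm$ to $\mm'$ replaces $K_j$ by
$K_j-\Lambda\OO_\Gamma$. The class $\OO_\Gamma$ restricts to $\OO_{\Delta_\nu}$
at $s_\nu$, so $F$ is replaced by $F^+(\lambda)$. The bundle $M_j^{[m_j]}$ gains
the line bundle $\Lambda\omega$, so the top Chern class of its dual is
multiplied by $-(\lambda+\kappa-a_j)$.

For the classes $W_{ij}$ use $R\pi_*(\OO_\Gamma E)=E|_s$ and, by Serre duality,
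$R\pi_*(\OO_\Gamma^\vee E)=\omega^{-1}E|_s$. For each $i$, the class $W_{ij}$
gains $\Lambda K_i^\vee$ and $W_{ji}$ gains $\Lambda^{-1}\omega^{-1}(K_i-1)$.
By \eqref{eq:e-rules},
\[
 e_{\eps+a_j-a_i}(\Lambda K_i^\vee)=Y_i(\lambda+\eps),\qquad
 e_{\eps+a_i-a_j}\bigl(\Lambda^{-1}\omega^{-1}(K_i-1)\bigr)
 =\frac{Y_i(\lambda+\kappa-\eps)}{\lambda+\kappa-\eps-a_i}.
\]
These factors enter the numerator of $\Psi$ with $\eps=1$ and, for $i\neq j$,
its denominator with $\eps=0$. The class $W_{jj}$ gains both terms, and also
$-R\pi_*(\OO_\Gamma^\vee\OO_\Gamma)=T_S-1-\omega^{-1}$, whose total Chern class
is $1+c_2(S)$. Altogether
$\sigma'^*\Omega_{\mm'}=-\Upsilon(\lambda)\,\sigma^*\Omega_{\mm}$, where
\[
 \Upsilon(x)=\bigl(1+c_2(S)\bigr)\frac{P(x+\kappa)}{P(x+\kappa-1)}\cdot
 \frac{\prod_iY_i(x+1)\,Y_i(x+\kappa-1)}{\prod_{i\neq j}Y_i(x)\,Y_i(x+\kappa)} .
\]
Both $\Upsilon(x)$ and $F^+(x)$ are regular.

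\emph{Integrating.} For $k\geq0$, push
$(\lambda-a_j)^k\,\sigma'^*(\Omega_{\mm'}F)$ forward to $S\times S^r\times B$,
once through $\sigma'$ and once through $\sigma$. By \eqref{eq:push},
\[
 \Res\,(x-a_j)^k\Bigl(p_*\bigl(\Omega_{\mm'}Y_j(x+\kappa)F\bigr)
 +p_*\Bigl(\Omega_{\mm}\frac{\Upsilon(x)}{Y_j(x)}F^+(x)\Bigr)\Bigr)=0 .
\]
Multiply by $q^{|\mm|+1}$ and sum over $\mm$. The missing indices $\mm'$, those
with $m'_j=0$, may be included because $Y_j$ is a polynomial for them. Hence
$\br{Y_j(x+\kappa)F+q\Upsilon(x)F^+(x)/Y_j(x)}$ is regular. By
\eqref{eq:fields} this series is \eqref{eq:loop}.
\end{proof}

\section{Solving the loop equation}\label{sec:solving}

We call the bracket of a product \eqref{eq:F} an \emph{$r$-point correlator}.
Put $\xi_\nu=x_\nu-b_{j_\nu}$ and $\xi=x-b_j$.

\begin{proposition}[Structure of the correlators]\label{prop:correlators}
Let $\br F$ be an $r$-point correlator.
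\begin{enumerate}[label=\textup{(\alph*)},leftmargin=2.2em]
\item Its components of degree less than $r$ vanish, and its component of
degree $r$ is $\prod_\nu(-\mu_{j_\nu}|_{s_\nu}/\xi_\nu)$.
\item It is a polynomial in $\xi_1^{-1},\ldots,\xi_r^{-1}$ with coefficients in
$\HH(S^r\times B)\otimes\RR$.
\end{enumerate}
\end{proposition}
\begin{proof}
Both statements are trivial for $r=0$. We turn \eqref{eq:loop} into a recursion
for the $(r+1)$-point correlator $\br{\eta_j(x)F}$.

\emph{Step 1: expansion.} In \eqref{eq:loop}, cancel $x+2\kappa-a_j$ against
the denominator $P(x+2\kappa)$ of $V_j$. Write $y_i=1+\eta_i$, expand the
inverses as geometric series, and expand in powers of $\kappa$. The expression
inside the bracket becomes a sum of \emph{terms}
\[
 \gamma\cdot f\cdot(\text{a product of $t$ factors}),\qquad
 f\in\RR[\xi_1^{-1},\ldots,\xi_r^{-1}][[\xi]].
\]
Here $\gamma\in\HH(S\times S^r)$ is homogeneous of some degree $|\gamma|$. Each
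factor is either a factor of $F$ or a derivative $\eta_i^{(k)}(x+\eps)$ with
$k\geq0$ and $\eps\in\{0,\pm1\}$. The coefficient $f$ lies in the stated ring
because its only denominators are $x-a_i+\eps$ with $(i,\eps)\neq(j,0)$, and
$x_\nu-x=\xi_\nu-\xi$ with $j_\nu=j$. Call $|\gamma|+t$ the \emph{order} of the
term. There are finitely many terms of each order, and for each $\mm$ only
finitely many terms are nonzero.

The bracket of a term is obtained from a $t$-point correlator as follows:
differentiate, set some variables equal to $x+\eps$, pull back along a map
$S\times S^r\to S^t$, and multiply by $\gamma f$. So its component of degree
$d$ comes from the component of degree $d-|\gamma|$ of that correlator.

\emph{Step 2: the recursion.} A term with no factor $\eta_j^{(k)}(x)$ is
regular, and we discard it. By \eqref{eq:contact}, $F^+-F$ consists of terms of
order at least $r+1$. Hence all remaining terms have order at least $r+1$, and
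those of order exactly $r+1$ add up to
\[
 (x-a_j)\Bigl(1-q\frac{P(x+1)}{P(x)}\Bigr)\eta_j(x)F=U\,\xi\,\eta_j(x)F,\qquad
 U=(1-q)\prod_{i\neq j}\frac{x-b_i}{x-a_i}.
\]
Let $G$ be the sum of the remaining terms of order at least $r+2$. In each of
them $|\gamma|>0$ or $q$ divides $f$: those coming from $y_j(x+\kappa)F$ contain
$\kappa$, and the others come from $V_j$.

Since $U$ is a unit of $\RR[[\xi]]$, Proposition~\ref{prop:loop} says that
$\xi\br{\eta_j(x)F}+U^{-1}\br G$ is regular. On the other hand,
$\xi\eta_j(x)+\mu_j$ contains only negative powers of $\xi$. Therefore
\begin{equation}\label{eq:recursion}
 \br{\eta_j(x)F}=-\frac{\mu_j}{\xi}\,\br F
 -\frac1\xi\,\bigl[U^{-1}\br G\bigr]_- .
\end{equation}

\emph{Step 3: proof of} (a). Suppose that some correlator has a nonzero
component whose degree $d$ is less than its number of points. Among all such
components choose one with $d$ minimal and, subject to this, with minimal order
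of vanishing in $q$. Write the correlator as $\br{\eta_j(x)F}$, so that
$d\leq r$, and consider \eqref{eq:recursion} in degree $d$. We have $d-1<r$,
and $d-|\gamma|<t$ for every term of $G$. By the minimality of $d$, neither
$\mu_j\br F$ nor a term with $|\gamma|>0$ contributes. A term with $|\gamma|=0$
involves a component of degree $d<t$ of a $t$-point correlator, and it carries
an extra factor $q$. So the right side vanishes to higher order in $q$ than the
left side, a contradiction.

It follows that $\br G$ vanishes in degrees less than $r+2$. Now
\eqref{eq:recursion} gives the lowest component by induction on $r$.

\emph{Step 4: proof of} (b). We treat the components of degree $d$ of all
correlators by induction on $d$. For fixed $d$ we use descending induction on
the number of points, which can start because the components vanish when that
number exceeds $d$. By (a), only the finitely many terms of order at most $d$
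contribute to \eqref{eq:recursion} in degree $d$. Each involves either a
component of degree less than $d$, or one of degree $d$ with $t\geq r+2$
points. The induction hypothesis applies to all of these, and to $\br F$ in
degree $d-1$. As $(x+\eps-b_i)^{-1}\in\RR((\xi))$, the component of degree $d$
of $U^{-1}\br G$ has coefficients in
$\RR[\xi_1^{-1},\ldots,\xi_r^{-1}]((\xi))$. Applying $[\ ]_-$ leaves a
polynomial in $\xi^{-1}$ and the $\xi_\nu^{-1}$.
\end{proof}

Define classes $c_{j,k}$, to which we assign \emph{weight} $k$, by
\[
 \eta_j(x)=\sum_{k\geq1}c_{j,k}\,(x-b_j)^{-k}.
\]
For $h\in q\kk[[q]]$ let $E\{h\}$ be the formal twist of $E$ that adds $h$ to
every Chern root, so that
$\ch_kE\{h\}=\sum_{v\leq k}\ch_v(E)\,h^{k-v}/(k-v)!$. Put $h_j=b_j-a_j$. By
\eqref{eq:e-rules}, the $c_{j,k}$ are the Chern classes of $A_j\{h_j\}$. Hence
$\ch_kA_j\{h_j\}$ is a polynomial over $\Q$ in these classes, homogeneous of
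weight $k$.

\begin{corollary}[Brackets lie in the root ring]\label{cor:brackets}
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=2.2em]
\item Fix $r$. The bracket of every monomial in the classes
$c_{j,k}|_{s_\nu}$, $1\leq\nu\leq r$, lies in $\HH(S^r\times B)\otimes\RR$, and
only finitely many of these brackets are nonzero.
\item The brackets $\br\tau$, $\br{m_j}$ and $\br{\rk W_{ij}}$ lie in
$\HH(B)\otimes\RR$.
\end{enumerate}
\end{corollary}
\begin{proof}
(a) The bracket of a monomial with $t$ factors is the pullback to $S^r\times B$
of a coefficient of a $t$-point correlator. It vanishes for $t>2r+\dim B$ by
Proposition~\ref{prop:correlators}(a). For the remaining $t$ apply
Proposition~\ref{prop:correlators}(b).

(b) Undoing the twist, we see that the Chern characters of $A_j$, and hence of
$K_j=\omega^{-1}+A_j^\vee$, are polynomials over $\RR$ in $\kappa$ and the
$c_{j,k}$. By Grothendieck--Riemann--Roch, $\tau$, $\rk W_{ij}$ and
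$m_j=\pi_*c_2(K_j^\vee)$ are therefore polynomials over $\RR$ in classes
$\pi_*(\gamma\cdot\text{monomial})$ with $\gamma\in\HH(S)$. A product of $r$
such classes is a single pushforward from $S^r\times X_{\mm}$, so (a) applies.
\end{proof}

\section{Proof of the main theorem}\label{sec:main}

It remains to control $\YY$. Write $\YY_d$ for its component of degree $d$.

\subsection{Degree zero}
Put $\varphi(x)=qP(x+1)/P(x)$, so that $\varphi(b_j)=1$. The elements
\begin{equation}\label{eq:units}
 P(b_j)=qP(b_j+1),\qquad\varphi'(b_j)=-\Phi'(b_j)/P(b_j)
\end{equation}
are units of $\RR[q^{-1}]$. In this subsection $\mu_i\mu_j$ and $\kappa\mu_j$
stand for intersection numbers on a fiber $S$. The numbers
$\mu_j^2\pm\kappa\mu_j$ are even by Riemann--Roch. Formulas of the following
kind are obtained from universality and test curves in \cite{OP,Lim} and
\cite[Proposition~10.1]{And}. We read ours off from the loop equation.

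\begin{proposition}[Closed formula]\label{prop:degree-zero}
For some $C\in\kk^\times$,
\begin{equation}\label{eq:closed}
 \YY_0=C\prod_jq^{(\mu_j^2-\kappa\mu_j)/2}\,
 \varphi'(b_j)^{(\mu_j^2+\kappa\mu_j)/2}
 \Bigl(\frac{P(b_j)}{P(b_j-1)}\Bigr)^{\kappa\mu_j}
 \prod_{i<j}\Bigl(1-\frac1{(b_i-b_j)^2}\Bigr)^{\mu_i\mu_j}.
\end{equation}
In particular $\YY_0\in\RR[q^{-1}]$.
\end{proposition}
\begin{proof}
By base change we may assume that $B$ is a point. Identify $H^4(S,\Q)$ with
$\Q$ and put $\theta=q\,d/dq$, so that $\theta\log\YY_0=\sum_j\br{m_j}$. Let
$v=\sum_{k\geq2}v_k\xi^{-k}$ be the component of degree two of
$\br{\eta_j(x)}$. By \eqref{eq:fields},
$c_2(K_j^\vee)=\Res Y_j=c_{j,2}-(h_j+\kappa)\mu_j$, and therefore
\[
 \br{m_j}=v_2-\kappa\mu_j .
\]

Take $F=1$ in \eqref{eq:loop}. By Proposition~\ref{prop:correlators} and its
proof, the result is a finite sum of brackets of terms. Each has coefficients
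in $\RR((\xi))$, and the sum has no pole at $\xi=0$. Since $h_j$ divides
$P(b_j)$, the factor $x+2\kappa-a_j$ is an invertible power series in $\xi$
over $\RR[q^{-1}]$. We divide by it, and from here on compute with Laurent
series in $\xi$ over $\RR[q^{-1}]$.

Consider the component of degree two. By Proposition~\ref{prop:correlators}(a),
in every term of order at least two we may replace each $\eta_i(x)$ by
$-\mu_i/(x-b_i)$. This replacement turns $1/y_j$ into
$1+\mu_j/\xi+\mu_j^2/\xi^2$. It turns $V_j$ into $\varphi\,(1+\psi_j)$ plus a
power series of degree two, where by \eqref{eq:V}
\[
 \psi_j(x)=\frac{\partial}{\partial x}\Bigl(
 \kappa\log\frac{P(x+1)P(x-1)}{P(x)^2}-\mu_j\log(1-\xi^2)
 -\sum_{i\neq j}\mu_i\log\Bigl(1-\frac1{(x-b_i)^2}\Bigr)\Bigr).
\]
Among the terms of order at most one, only $(1-\varphi)\eta_j(x)$ has a pole.
We conclude that
\[
 (1-\varphi)\,v+\frac{\kappa\mu_j+\varphi\,\mu_j^2}{\xi^2}
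 +\frac{\varphi\,\psi_j\mu_j}{\xi}
\]
has no pole at $\xi=0$. Multiply it by the power series $\xi/(\varphi-1)$ and
take the residue. With $\varphi'$ and $\varphi''$ evaluated at $b_j$, this gives
\[
 v_2=\mu_j^2-(\mu_j^2+\kappa\mu_j)\frac{\varphi''}{2\varphi'^2}
 +\frac{\mu_j\psi_j(b_j)}{\varphi'} .
\]
Applying $\theta$ to $\varphi(b_j)=1$ yields $\theta b_j=-1/\varphi'$, and then
$\theta\log\varphi'(b_j)=1-\varphi''/\varphi'^2$. Hence
\[
 \br{m_j}=\frac{\mu_j^2-3\kappa\mu_j}2
 +\frac{\mu_j^2+\kappa\mu_j}2\,\theta\log\varphi'(b_j)
 -\mu_j\psi_j(b_j)\,\theta b_j .
\]
By the chain rule and \eqref{eq:units}, the sum over $j$ of the last terms is
\[
 \sum_j\kappa\mu_j\,\theta\log\frac{q\,P(b_j)}{P(b_j-1)}
 +\sum_{i<j}\mu_i\mu_j\,\theta\log\Bigl(1-\frac1{(b_i-b_j)^2}\Bigr).
\]
So the two sides of \eqref{eq:closed} have the same logarithmic derivative
in $q$.
\end{proof}

\subsection{Positive degrees}

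\begin{proposition}[Homogeneity]\label{prop:positive}
The quotient $\YY/\YY_0$ lies in $\HH(B)\otimes\RR$.
\end{proposition}
\begin{proof}
Let $\delta$ be the derivation that multiplies a class of degree $d$ by $d$. The
product of top Chern classes in $\Omega_{\mm}$ has degree $|\mm|$, and $p_*$
lowers degrees by $2|\mm|$. Hence
\[
 \delta\YY=\Xi\,\YY,\qquad
 \Xi=\bigl\langle\Psi_{\mm}^{-1}\delta\Psi_{\mm}-|\mm|\bigr\rangle .
\]
In degree zero this says $\Xi_0=0$. In degree $d>0$ it then says
$d\,\YY_d=\sum_{k=1}^d\Xi_k\YY_{d-k}$. So it suffices to prove that
$\Xi\in\HH(B)\otimes\RR$.

For $c\in\kk^\times$ the splitting principle gives
\[
 \frac{\delta e_c(E)}{e_c(E)}=\rk E-c\,\Theta_c(E),\qquad
 \Theta_c(E)=\sum_{k\geq0}\frac{(-1)^kk!\,\ch_k(E)}{c^{k+1}} .
\]
By Corollary~\ref{cor:brackets}(b), we need only show that
$\br{\Theta_c(W_{ij})}\in\HH(B)\otimes\RR$ for $c=\eps+a_j-a_i$, where
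$\eps\in\{0,1\}$ and $(i,\eps)\neq(j,0)$. The class $\Theta_c(E)$ is the sum of
$1/(c+v)$ over the Chern roots $v$ of $E$. So it is additive in $E$, and
\begin{equation}\label{eq:recenter}
 \Theta_c(E)=\Theta_{c-h}(E\{h\})\qquad\text{for }h\in q\kk[[q]],
\end{equation}
where the series on the right converges $q$-adically. Now $W_{ij}$ is the
pushforward of
\[
 K_i^\vee(1-K_j)=(\omega-1)+(1-\omega^{-1})A_i-\omega A_j^\vee-A_iA_j^\vee .
\]
The first summand pushes forward to zero, as $\chi(\omega)=\chi(\OO_S)$. To the
pushforwards of the other three we apply \eqref{eq:recenter} with $h=h_i$,
$-h_j$ and $h_i-h_j$ respectively. Then $c-h$ equals $\eps+a_j-b_i$,
$\eps+b_j-a_i$ or $\eps+b_j-b_i$, each a unit of $\RR$. If $E$ is one of these
three summands, Grothendieck--Riemann--Roch gives
\[
 \ch_k\bigl((R\pi_*E)\{h\}\bigr)
 =\sum_{v=0}^2\pi_*\bigl(\td_v(S)\,\ch_{k+2-v}E\{h\}\bigr).
\]
By the choice of $h$, the right side is a finite sum of classes
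$\pi_*(\gamma\cdot\text{monomial})$, with $\gamma\in\HH(S)$ and a monomial of
weight at least $k$ in the Chern classes of $A_i\{h_i\}$ and $A_j\{h_j\}$. By
Corollary~\ref{cor:brackets}(a) with $r=1$, its bracket lies in
$\HH(B)\otimes\RR$ and vanishes for large $k$. Thus $\br{\Theta_c(W_{ij})}$ is
a finite sum of elements of $\HH(B)\otimes\RR$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Propositions~\ref{prop:degree-zero} and~\ref{prop:positive} and
Corollary~\ref{cor:brackets}(b), each product $\YY_{\bbeta}\br\tau_{\bbeta}$ has
coefficients in $\RR[q^{-1}]$. So the series \eqref{eq:J} lies in
$\RR[q^{-1}]$. By Proposition~\ref{prop:localization}, it satisfies the
hypothesis of Lemma~\ref{lem:specialization} and specializes to $Z(q)$.
\end{proof}

\section{Examples and consistency checks}

Nothing in this section is used in the proof.

\begin{example}[Zero curve class]
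Let $\beta=0$ and $\ell=0$. Then $B$ may be taken to be a point and
$\mu_j=\kappa$. In \eqref{eq:closed} use \eqref{eq:units} together with
\[
 \prod_j\Phi'(b_j)=\pm(1-q)^N\prod_{i<j}(b_i-b_j)^2,\qquad
 (1-q)^N\prod_jP(b_j-1)=\pm\prod_i\Phi(1+a_i).
\]
Since $\YY=1$ at $q=0$, we find
\[
 \YY=\Bigl(\frac{(1-q)^{2N}}{\prod_i\Phi(1+a_i)}
 \prod_{i<j}\bigl(1-(b_i-b_j)^2\bigr)\Bigr)^{\kappa^2}.
\]
At $z=0$ the denominator becomes $(1-2^Nq)^N$, and we recover
\cite[Theorem~18]{OP}. For $N=2$ the expression in parentheses becomes
$(1-q)^2(1-6q+q^2)/(1-4q)^2$. As $\kappa^2$ takes both signs, every nonzero
point of $\Sigma_2=\{0,1,\frac14,3\pm2\sqrt2\}$ occurs as a pole.
\end{example}

\begin{example}[Rank one]
For $N=1$ and $w_1=0$ we have $b_1=q/(1-q)$, and \eqref{eq:closed} gives
\[
 \YY_0=(1-q)^{\mu^2+\kappa\mu}(1-2q)^{-\kappa\mu},
\]
as in \cite[Section~10.2]{And}. Suppose in addition that $\kappa=0$. Running
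\eqref{eq:recursion} through degree three (we omit the arithmetic) gives
\[
 \frac{\YY_1}{\YY_0}=-\Bigl(\frac q{(1-q)^2}+\frac16\Bigr)\pi_*(\mu^3)
 -\Bigl(\frac q{(1-q)^2}+\frac1{12}\Bigr)\pi_*\bigl(\mu\,c_2(S)\bigr).
\]
This computation involves the diagonal terms \eqref{eq:contact} and
Proposition~\ref{prop:positive}. The two coefficients of $q^2$ equal $-2$, in
agreement with the values found by toric localization in
\cite[Example~10.6]{And}.
\end{example}

\end{document}
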